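\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BA}{\mathbf A}
\newcommand{\BJ}{\mathbf J}
\newcommand{\ba}{\mathbf a}
\newcommand{\bh}{\mathbf h}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\CG}{\mathcal G}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vare}{\varepsilon}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues of irreversible quantum graphs]
{Smilansky's model of irreversible quantum graphs: eigenvalue
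asymptotics with a bounded remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the eigenvalues of a quantum graph coupled to $K$ harmonic
oscillators. For any finite graph and any $K$ we find the counting
function with an error $O(1)$, uniformly in the energy up to the
bottom of the unperturbed continuous spectrum and in all subcritical
and critical couplings. This removes the restriction on the couplings
in a theorem of Evans and Solomyak, and corrects its leading coefficient
when the frequencies are far apart. Outside a countable set of energies
we also determine the bounded term near the critical couplings. For one
oscillator on the line we give explicit two-sided bounds for every
eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Smilansky's model \cite{SM} couples a particle on a metric graph to
finitely many harmonic oscillators, each acting at a single vertex.
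When a coupling constant rises to its critical value, the number of
eigenvalues below the continuous spectrum tends to infinity. The purpose
of this paper is to find this number with a bounded error, and then to
describe the error.

Let $\G$ be a connected metric graph with finitely many edges, each of
them a segment or a half-line. Let $o_1,\dots,o_K$ be distinct vertices,
of degrees $d_1,\dots,d_K$. The model is given by the expression
\[
\mathcal AU=-U''_{x^2}+\sum_{j=1}^K\frac{\nu_j^2}2
\bigl(-U''_{q_j^2}+q_j^2U\bigr),\qquad x\in\G,\ q\in\R^K,
\]
on functions which are continuous in $x$ and satisfy
$[U'_x](o_j,q)=\alpha_jq_jU(o_j,q)$, with $[U'_x]=0$ at all other
vertices. Here $[u'](o)$ is the sum of the outgoing derivatives at $o$.
The numbers $\nu_j>0$ are fixed and the couplings $\alpha_j\ge0$ vary.

Expansion in products of Hermite functions identifies
$U\in L^2(\G\times\R^K)$ with a sequence $\{u_n\}$, $n\in\N_0^K$, of
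functions on $\G$. Then
\[
\mathcal AU\sim\{-u_n''+r_nu_n\},\qquad r_n=\sum_j\nu_j^2(n_j+1/2),
\]
and the vertex conditions become
\begin{equation}\label{match}\begin{split}
[u_n'](o_j)&=\frac{\alpha_j}{\sqrt2}\Bigl(\sqrt{n_j+1}\,u_{n+e_j}(o_j)
+\sqrt{n_j}\,u_{n-e_j}(o_j)\Bigr),\\
[u_n'](o)&=0\quad\text{at the other vertices},
\end{split}\end{equation}
where $e_j$ are the coordinate vectors. Let $\BA^\bullet$ be the operator
given by $\mathcal A$ on the finite sequences whose components are
continuous, lie in $H^2$ on each edge and satisfy \eqref{match}. Put
\[
\mu_j=\frac{d_j\nu_j}{\alpha_j\sqrt2},\qquad \tau_j=\mu_j^{-1},\qquad
\om_j=\sqrt{1-\tau_j^2}.
\]
We always assume $1\le\mu_j\le\infty$. Then $\BA^\bullet$ is bounded
below (see section \ref{pf1}), and $\BA$ denotes its Friedrichs
extension. We write $N_-(\l;\BA)$ for the dimension of its spectral
subspace for $(-\infty,\l)$.

For one oscillator Solomyak \cite{S2,S3} proved that
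\[
N_-(\nu^2/2;\BA)\sim\frac1{4\sqrt{2(\mu-1)}},\qquad\mu\downarrow1.
\]
Exner, Lotoreichik and Tater \cite{ELT} computed the eigenvalues
numerically and observed that they become equidistant in this limit.
A $\delta'$ version of the model is treated in \cite{EL}.
Evans and Solomyak \cite{ES1,ES2} studied two oscillators attached to
$\G=\R$ at $\pm1$, labelled by the signs $\pm$. There $\BA^\bullet$ is
essentially self-adjoint \cite{ES1}, so their operator is our $\BA$.
The main theorem of \cite{ES2} (Theorem 1.5; we refer to the arXiv
version) asserts that
\begin{equation}\label{ES}
N_-(r_0;\BA)\sim\frac1{4\sqrt{2(\mu_+-1)}}+\frac1{4\sqrt{2(\mu_--1)}},
\qquad\mu_\pm\downarrow1,
\end{equation}
provided that $x_\pm=1-\mu_\pm^{-1}$ satisfy
$x_\pm\ge e^{-\psi(x_\mp)}$ for a given $\psi(x)=o(x^{-1/4})$.
We know of no earlier estimate of the order of the remainder, even for
$K=1$.

Qualitatively, our main result says the following. {\it Freeze all the
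oscillators but the $j$-th in any of their stationary states. Each such
choice contributes a ladder of eigenvalues with step $2\nu_j^2\om_j$, and
these ladders give the counting function up to a bounded error.}

To be precise, call a pair $c=(j,(n_i)_{i\ne j})$ a {\it channel}, and set
\[
E_c=\sum_{i\ne j}\nu_i^2(n_i+1/2),\qquad
t_c(\l)=\frac{(\l-E_c)_+}{2\nu_j^2\om_j}.
\]
The numbers $E_c$ are the {\it thresholds}. For $K=1$ there is one
channel, with $E_c=0$. If $\om_j=0$, we take $t_c(\l)=0$ for $\l\le E_c$
and $t_c(\l)=\infty$ for $\l>E_c$.

\begin{thm}\label{T1}
Let $\Lambda=r_0$ if $\G$ is not compact, and let $\Lambda\in\R$ be
arbitrary if $\G$ is compact. There is a constant $C$, independent of
$\l$ and of the couplings, such that
\[
\sum_ct_c(\l)-C\le N_-(\l;\BA)\le\sum_ct_c(\l)+C
\]
for all $\l\le\Lambda$ and all $\mu_1,\dots,\mu_K\in[1,\infty]$.
\end{thm}

The order of the remainder is optimal, because $N_-$ is an integer. So
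is the range of $\l$ for non-compact $\G$, where $N_-(\l;\BA)=\infty$ for
$\l>r_0$. In the setting of \cite{ES2} we obtain, uniformly for
{\it all} $\mu_\pm>1$,
\begin{equation}\label{two}\begin{split}
N_-(r_0;\BA)&=\frac{\varkappa_+}{4\sqrt{2(\mu_+-1)}}
+\frac{\varkappa_-}{4\sqrt{2(\mu_--1)}}+O(1),\\
\varkappa_\pm&=\sum_{n\ge0}\bigl(1-2n\nu_\mp^2/\nu_\pm^2\bigr)_+ .
\end{split}\end{equation}
If $1/2\le\nu_+^2/\nu_-^2\le2$, then $\varkappa_\pm=1$, and \eqref{two}
is a sharp and unrestricted form of \eqref{ES}. For all other frequencies
\eqref{ES} is incorrect. For example, if $\nu_+=2$, $\nu_-=1$ and
$\mu_+=\mu_-$, the ratio of its two sides tends to $5/4$. The discrepancy
arises in \cite[section 4.3]{ES2}, where the terms with $n>0$ in the sum
(4.14) are discarded. They are finite, but those with
$n\nu_-^2<\nu_+^2/2$ have the same order of growth as the term with $n=0$.

If some $\mu_j$ equal $1$, Theorem \ref{T1} shows that the essential
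spectrum begins at $\min\{r_0-\nu_j^2/2:\mu_j=1\}$ and that only finitely
many eigenvalues lie below it. For $\mu_+=\mu_-=1$ this agrees with the
multiplicity formula in \cite[Theorem 1.3]{ES2}, though not with the
end-point $0$ given in part 3 of that theorem.

For one oscillator on the line the method locates every eigenvalue.

\begin{thm}\label{T2}
Let $K=1$, $\mu>1$, and let $\G$ consist of half-lines joined at $o_1$.
Put $\mathcal N_b(s)=\#\{k\in\N:\frac{\om}{1+\om}(2k-1+b)<s\}$.

\noindent{\rm1.} For $0<s\le1/2$ we have
$\mathcal N_{1/\sqrt2}(s)\le N_-(\nu^2s;\BA)\le\mathcal N_0(s)$. Hence
the eigenvalues $\l_1\le\l_2\le\dots$ below $\nu^2/2$ satisfy
\[
\l_k=\frac{\nu^2\om}{1+\om}\,(2k-1+b_k),\qquad 0\le b_k\le1/\sqrt2 .
\]

\noindent{\rm2.} For each $b\in(0,1/\sqrt2)$ there is $s_b>0$ such that
$b_k\ge b$ whenever $\l_k<\nu^2s_b$. In particular,
$\l_k\sim\nu^2\om\,(2k-1+1/\sqrt2)$ as $\mu\downarrow1$, for each $k$.
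\end{thm}

Both bounds for $b_k$ are sharp on the line. For the upper one this is
part 2. For the lower one, $\l_1$ exists for all small $\alpha>0$
\cite{S1}, and $\l_1<\nu^2/2$ forces $b_1\to0$ as $\alpha\to0$.

We return to general $\G$ and $K$, and describe the bounded term in
Theorem \ref{T1}.

\begin{defn}
A number $\l\le r_0$ is {\it exceptional} if it is a threshold, or if for
$\mu_1=\dots=\mu_K=1$ the equations $-u_n''+r_nu_n=\l u_n$ and
\eqref{match} have a non-zero continuous solution with $u_0$ bounded and
$\sum_{n\ne0}\|u_n\|^2_{L^2}<\infty$.
\end{defn}

Given a unitary $p\times p$ matrix $S$ and $\xi\in\R$, define
\begin{equation}\label{F}
F(t)=\xi+\sum_{c=1}^pt_c-\sum_{k=1}^p\phi_k(t),\qquad t\in\R^p,
\end{equation}
where $e^{2\pi i\phi_k(t)}$, $0<\phi_k(t)\le1$, are the eigenvalues of
$S\diag(e^{2\pi it_c})$. Write $\one=(1,\dots,1)$.

\begin{thm}\label{T3}
Let $\min E_c<\l_*\le r_0$. Let $p$ be the number of channels with
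$E_c<\l_*$, and let $t(\l)\in\R^p$ consist of the corresponding $t_c(\l)$.

\noindent{\rm1.} If $\l_*$ is not exceptional, there are $S$ and $\xi$,
independent of the couplings, such that $F$ is integer-valued and, for
each $\vare>0$,
\[
F(t(\l)-\vare\one)\le N_-(\l;\BA)\le F(t(\l)+\vare\one)
\]
whenever $\l\le r_0$, all $\mu_j>1$, and $|\l-\l_*|+\sum_j(\mu_j-1)$ is
small enough. If, in addition, all $\phi_k(t(\l))$ lie in
$(\vare,1-\vare)$, then $N_-(\l;\BA)=F(t(\l))$ exactly.

\noindent{\rm2.} The set of exceptional numbers is at most countable.

\noindent{\rm3.} Suppose only that $\l_*$ is not a threshold, and
multiply all edge lengths by $\rho>0$. Then the conclusion of part
{\rm1} holds for all $\rho$ outside a set which can accumulate only at $0$.
\end{thm}

No relation between the rates at which the $\mu_j$ approach $1$ is
required. Part 3 allows a prescribed energy, such as $r_0$. We do not
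decide whether exceptional numbers other than thresholds occur. Theorem
\ref{T1} holds at all of them.

The passage to Jacobi matrices is due to Solomyak \cite{S2}, and the
splitting into one-oscillator problems with an exponentially small
interaction comes from \cite{ES2}. Our comparison matrices become, after
normalization of the diagonal, the Pollaczek matrices used in \cite{S2}.
The new step is a substitution which matches the off-diagonal entries
exactly. It leaves a diagonal error whose sign we can choose, and this
error absorbs the interaction. The reduced frequency $\om_j$ also appears
in Guarneri's Born--Oppenheimer picture \cite{G}. The shape of \eqref{F}
is familiar from compact quantum graphs \cite{KS} and from quantum defect
theory \cite{Se}; see \cite{P} for the general connection between the
Birman--Schwinger principle and scattering phases.

Below, $\ind$ stands for the supremum of the dimensions of the subspaces
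on which a quadratic form, or the form of an operator, is negative
definite. Forms are considered on finite sequences unless stated
otherwise, and $|n|=n_1+\dots+n_K$.

\section{Variational description: reduction to a problem in $\ell^2$}

\subsection{The quadratic form}
Integration by parts shows that the form of $\BA^\bullet$ is
\[
\ba[U]=\sum_n\int_\G\bigl(|u_n'|^2+r_n|u_n|^2\bigr)dx
+\sum_{j,n}\alpha_j\sqrt{2n_j}\,\re u_n(o_j)\overline{u_{n-e_j}(o_j)}.
\]
Let $N(\l)$ be the index of $\ba[U]-\l\|U\|^2$ on the finite sequences
with components in $H^1(\G)$. Such a sequence can be approximated in
$H^1$ by elements of the domain of $\BA^\bullet$ with the same vertex
values. Indeed, \eqref{match} then prescribes end-point derivatives,
non-zero for finitely many $n$, and these can be adjusted at an
arbitrarily small cost in $H^1$. Hence, once $\BA^\bullet$ is known to be
bounded below, the variational principle gives $N_-(\l;\BA)=N(\l)$.

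\subsection{Passing to the vertex values}
Let $\g\ge0$. Values at the vertices determine a bounded solution of
$-u''+\g^2u=0$ on each edge. Its energy $\int(|u'|^2+\g^2|u|^2)dx$ equals
$\g|a|^2$ on a half-line with end value $a$. On an edge of length $l_e$
with end values $a,b$ it equals
\begin{equation}\label{edge}
\frac\g2\Bigl(\tanh\frac{\g l_e}2\,|a+b|^2
+\coth\frac{\g l_e}2\,|a-b|^2\Bigr),
\end{equation}
which is read as $|a-b|^2/l_e$ for $\g=0$.

Fix $\zeta=(u(o_j))_j\in\C^K$ and minimize the total energy over the
other vertex values. The block of the energy matrix corresponding to these
values is positive definite, even for $\g=0$, since $\G$ is connected. So
the minimum is $(M(\g)\zeta,\zeta)$, where the Schur complement $M(\g)$ is
continuous on $[0,\infty)$. The minimizer $u_{\g,\zeta}$ is linear in
$\zeta$. It satisfies $[u'](o_j)=-(M(\g)\zeta)_j$, and $[u']=0$ at the
other vertices.

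Let $l$ be the least edge length and $D=\diag(d_j)$. By \eqref{edge},
$\g\tanh(\g l/2)D\le M(\g)\le\g\coth(\g l/2)D$, and therefore
\begin{equation}\label{M}
\|M(\g)-\g D\|\le2l^{-1}\|D\|e^{-l\g/2}.
\end{equation}
If there are no finite edges, $M(\g)=\g D$.

For $r_n\ge\l$ put $\g_n=\sqrt{r_n-\l}$ and
\[
u_n(o_j)=\zeta_{j,n}=(-1)^{|n|}(d_j\nu_j)^{-1/2}f_{j,n}.
\]
We group the numbers $f_{j,n}$ in two ways. Fixing $n$ gives a vector
$f_n\in\C^K$. Fixing a channel $c=(j,(n_i)_{i\ne j})$ gives a sequence
$f^c$ indexed by $m=n_j$. Along this channel
\[
\g_n^2/\nu_j^2=m+1/2-s_c,\qquad s_c=(\l-E_c)/\nu_j^2.
\]
When each integral in $\ba[U]-\l\|U\|^2$ is replaced by
$(M(\g_n)\zeta_n,\zeta_n)$, we get
\begin{equation}\label{q}
\bq[f]=\sum_c\bh_{s_c,\tau_j}[f^c]+\sum_n(X_nf_n,f_n),
\qquad\|X_n\|\le Cl^{-1}e^{-l\g_n/2}.
\end{equation}
Here $X_n$ is the matrix $M(\g_n)-\g_nD$ multiplied on both sides by
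$\diag(d_j\nu_j)^{-1/2}$, and
\[
\bh_{s,\tau}[f]=\sum_m\sqrt{z_m}\,|f_m|^2
-\tau\re\sum_{m\ge1}\sqrt m\,f_m\overline{f_{m-1}},
\qquad z_m=m+\tfrac12-s.
\]
For $R>0$ let $\bq_R$ be the form \eqref{q} on the sequences with $f_n=0$
whenever $r_n-\l<R$.

\begin{lem}\label{red}
If $\l\le r_0$, then $N(\l)=\ind\bq$. For all $\l\le\Lambda$,
\[
\ind\bq_R\le N(\l)\le\ind\bq_R+C_R,
\]
where $C_R$ does not depend on $\l$ or on the couplings.
\end{lem}

\begin{proof}
For $\l\le r_0$ we have $\ba[U]-\l\|U\|^2\ge\bq[f]$, with equality for
$u_n=u_{\g_n,\zeta_n}$. This gives the first claim. If $\g_0=0$, the
function $u_0$ is constant on the half-lines, and we cut it off far away.
The cost is uniformly small on the unit sphere of any given
finite-dimensional space of sequences $f$.

For the lower bound in the second claim, take $u_n=0$ when $r_n-\l<R$.
For the upper bound, impose the conditions $u_n(o_j)=0$ on these
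components. If $\G$ is compact, also require them to be orthogonal to the
eigenfunctions of the Kirchhoff Laplacian with eigenvalues below
$\Lambda-r_0$. The number of conditions is bounded, and under them
$\ba[U]-\l\|U\|^2\ge\bq_R[f]$.
\end{proof}

\section{Structure of the forms $\bh_{s,\tau}$}

For $s\le0$ a simple estimate is available. Since
$\sqrt m+\sqrt{m+1}\le2\sqrt{m+1/2}$,
\begin{equation}\label{closed}
\bh_{s,\tau}[f]\ge\sum_m\bigl(\sqrt{z_m}-\sqrt{m+1/2}\bigr)|f_m|^2
\ge\sum_m\frac{|s|}{2\sqrt{z_m}}|f_m|^2 .
\end{equation}
In general we compare $\bh_{s,\tau}$ with a matrix whose spectrum is known.

\subsection{The Meixner and Laguerre matrices}\label{meix}
For $\beta>0$ and $0\le\tau\le1$ define the Jacobi matrix
$\BJ_{\beta,\tau}$ by
\begin{equation}\label{J}
(\BJ_{\beta,\tau}g,g)=\sum_m(m+\beta/2)|g_m|^2
-\tau\re\sum_{m\ge1}a_mg_m\overline{g_{m-1}},
\end{equation}
where $a_m=\sqrt{m(m+\beta-1)}$. By Carleman's criterion, every real
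Jacobi matrix with these off-diagonal entries is essentially self-adjoint
on finite sequences. Put $\om=\sqrt{1-\tau^2}$. The next two facts restate
the standard relations for the Meixner and Laguerre polynomials
\cite[sections 9.10, 9.12]{KLS}.

(M) For $0<\tau<1$ let $\varsigma=(1-\om)/(1+\om)$ and
$\pi_k=(\beta)_k\varsigma^k/k!$. The vectors
\[
\mathsf m_k(m)=(1-\varsigma)^{\beta/2}\sqrt{\pi_k\pi_m}\;
{}_2F_1(-m,-k;\beta;1-\varsigma^{-1}),\qquad k\in\N_0,
\]
form an orthonormal basis of eigenvectors of $\BJ_{\beta,\tau}$, with the
eigenvalues $\om(k+\beta/2)$. Note that $\mathsf m_k(m)=\mathsf m_m(k)$.

(L) Let $\mathcal L_m$ be the function
$x^{(\beta-1)/2}e^{-x}L_m^{(\beta-1)}(2x)$, normalized in $L^2(\R_+)$.
The unitary map $g\mapsto\sum g_m\mathcal L_m$ turns $\BJ_{\beta,1}$ into
multiplication by $x$, and
\[
-(x\mathcal L_m')'+\Bigl(x+\frac{(\beta-1)^2}{4x}\Bigr)\mathcal L_m
=(2m+\beta)\mathcal L_m.
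\]

Consequently, for all $\tau\in[0,1]$ and $\s\in\R$,
\begin{equation}\label{count}
\ind(\BJ_{\beta,\tau}-\s)=\#\{k\in\N_0:\om(k+\beta/2)<\s\}.
\end{equation}
We also use \eqref{J} for $\beta=1-m_0$, $m_0\in\N$, on the sequences
supported in $m\ge m_0$. The shift $m\mapsto m-m_0$ turns it into the
form of $\BJ_{1+m_0,\tau}$.

\subsection{The substitution}
With $\varGamma$ denoting Euler's function, set
\[
w(y)=\sqrt2\,\frac{\varGamma(y/2+3/4)}{\varGamma(y/2+1/4)},\quad y\ge0;
\qquad w(y)w(y+1)=y+\tfrac12 .
\]
Brouncker's continued fraction \cite[Chapter 12, Entry 25]{B} states that
\[
2w(y)^2=2y+\frac{1^2}{4y+{}}\,\frac{3^2}{4y+{}}\,\frac{5^2}{4y+{}}\cdots,
\qquad y>0.
\]
Its first convergents give
\begin{equation}\label{w}
\frac1{8y+9/(2y)}<w(y)^2-y<\frac1{8y}.
\end{equation}

\begin{lem}\label{sub}
Let $b=\beta-1+s$, and let $f$ be supported where $z_m\ge0$ and
$m+\beta\ge1/2$. Put $f_m=w(m+\beta-1/2)^{1/2}g_m$. Then
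\begin{equation}\label{id}
\bh_{s,\tau}[f]=\bigl((\BJ_{\beta,\tau}-s/2)g,g\bigr)
+\sum_mv(z_m,b)|g_m|^2,
\end{equation}
where $v(z,b)=\sqrt z\,w(z+b)-z-b/2$. Locally uniformly in $b$,
\begin{equation}\label{va}
v(z,b)=\frac{1-2b^2}{16z}+O(z^{-2}),\qquad z\to\infty.
\end{equation}
Moreover, $v(0,0)=0$, $v(z,0)>0$ for $z>0$, and
\begin{equation}\label{vb}
v(z,b)\le-\frac{2b^2-1}{8(2z+b)},\qquad z\ge0,\ b\ge1/\sqrt2 .
\end{equation}
\end{lem}

\begin{proof}
The functional equation for $w$ gives
$\sqrt m\,f_m\overline{f_{m-1}}=a_mg_m\overline{g_{m-1}}$. Also
$z_m+b=m+\beta-1/2$ and $z_m+b/2=m+\beta/2-s/2$. This proves \eqref{id}.
The other claims follow from \eqref{w} and
\[
v(z,b)=\frac{z\bigl(w(z+b)^2-(z+b)\bigr)-b^2/4}{\sqrt z\,w(z+b)+z+b/2}.
\]
For \eqref{vb}, the numerator is at most $1/8-b^2/4\le0$. Thus $v\le0$,
and so the denominator is at most $2z+b$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{pf1}

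For $\l\le\Lambda$ all $s_c$ are at most
$\bar s=|\Lambda|/\min\nu_j^2$, and the number of channels with $s_c>0$ is
bounded. By \eqref{va} there is $\bar z\ge1$ such that for $z\ge\bar z$
\begin{align}
v(z,b)-\tfrac1{40}z^{-3/2}w(z+b)&\ge0,\qquad |b|\le1/2,\label{p1}\\
v(z,b)+\tfrac1{40}z^{-3/2}w(z+b)&\le0,\qquad 1\le b\le1+\bar s.\label{p2}
\end{align}
Using \eqref{q}, fix $R\ge\bar z\max\nu_j^2$ so large that
$\|X_n\|\le\frac1{40}(\g_n/\nu_j)^{-3}$ for all $j$ when $\g_n^2\ge R$.
Then
\[
\sum_c\bh^-_c[f^c]\le\bq_R[f]\le\sum_c\bh^+_c[f^c],\qquad
\bh_c^\pm[f]=\bh_{s_c,\tau_j}[f]\pm\frac1{40}\sum_mz_m^{-3/2}|f_m|^2,
\]
where $\bh_c^\pm$ acts on the sequences supported in $z_m\ge R/\nu_j^2$.
The channels are now independent, so
\[
\sum_c\ind\bh_c^+\le\ind\bq_R\le\sum_c\ind\bh_c^- .
\]

{\it Upper estimate.} If $s_c\le-1/2$, then $\bh_c^-\ge0$ by
\eqref{closed}. Otherwise choose $m_0\in\N_0$ with $|s_c-m_0|\le1/2$, and
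take $\beta=1-m_0$, so that $|b|\le1/2$. The admissible sequences are
supported in $m\ge m_0$, because $z_m\ge1$. By \eqref{id}, \eqref{p1} and
the shift described after \eqref{count},
\[
\ind\bh_c^-\le\ind(\BJ_{1+m_0,\tau_j}-s_c/2).
\]
By \eqref{count} this is zero for $s_c\le0$, and at most $t_c(\l)+1$ for
$s_c>0$.

{\it Lower estimate.} If $s_c>0$, take $\beta=2$, so that $b=1+s_c$. By
\eqref{id} and \eqref{p2}, $\bh_c^+$ is bounded above by the form of
$\BJ_{2,\tau_j}-s_c/2$, restricted to a subspace of codimension at most
$R/\nu_j^2+\bar s+1$. Hence $\ind\bh_c^+\ge t_c(\l)-C$ by \eqref{count}.

Summing over the channels and applying Lemma \ref{red}, we obtain the
required inequalities for $N(\l)$. Finally, if $\l\le\min(0,r_0-R)$, then
$\bq=\bq_R$ and all $s_c\le0$, so $N(\l)=0$. Thus $\BA^\bullet$ is bounded
below and $N(\l)=N_-(\l;\BA)$. \qed

\section{Proof of Theorem \ref{T2}}

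Here $X_n=0$, so $N_-(\nu^2s;\BA)=\ind\bh_{s,\tau}$. For $s\le1/2$ and
$b\ge0$, Lemma \ref{sub} applies to all finite $f$, with $\beta=1-s+b$.
Denote the first term on the right of \eqref{id} by $\mathbf j_b[f]$.
By \eqref{count},
\[
\ind\mathbf j_b=\#\{k\in\N_0:\om(2k+1-s+b)<s\}=\mathcal N_b(s).
\]
The signs of $v$ found in Lemma \ref{sub} give
$\mathbf j_0\le\bh_{s,\tau}\le\mathbf j_{1/\sqrt2}$. This proves part 1.

For part 2 we use IMS localization. Fix $b\in(0,1/\sqrt2)$ and put
$\mathbf p[f]=\sum(m+1)^{-3/2}|f_m|^2$. By Lemma \ref{sub} there are
$c_0>0$ and $L$, independent of $\tau$ and of $s\in[0,1/2]$, such that
\begin{align*}
\bh_{0,\tau}[f]&\ge2c_0\mathbf p[f]&&\text{for all }f,\\
\bh_{s,\tau}[f]&\ge\mathbf j_b[f]+c_0\mathbf p[f]
&&\text{if }f_m=0\text{ for }m\le L.
\end{align*}
The first inequality is obtained with $\beta=1$, from
$\BJ_{1,\tau}\ge0$, $v(z,0)>0$ and \eqref{va}.

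Given $\vare>0$, choose $L'$ and angles $\vartheta_m$ which equal $0$ for
$m\le L$, equal $\pi/2$ for $m\ge L'$, and satisfy
$|\vartheta_m-\vartheta_{m-1}|\le\vare/m$. Put
$f'_m=f_m\cos\vartheta_m$ and $f''_m=f_m\sin\vartheta_m$. Then
\[
\bh_{s,\tau}[f']+\bh_{s,\tau}[f'']-\bh_{s,\tau}[f]
=\tau\sum_{m\ge1}\sqrt m\,\bigl(1-\cos(\vartheta_m-\vartheta_{m-1})\bigr)
\re f_m\overline{f_{m-1}}.
\]
Fix $\vare$ so small that the right-hand side is at most
$c_0\mathbf p[f]$. Since $f'$ is supported in $m\le L'$, there is
$s_b\in(0,1/2]$ such that $\bh_{s,\tau}[f']\ge c_0\mathbf p[f']$ for
$0<s\le s_b$. As $\mathbf p[f']+\mathbf p[f'']=\mathbf p[f]$, we get
$\bh_{s,\tau}[f]\ge\mathbf j_b[f'']$. Therefore
$N_-(\nu^2s;\BA)\le\mathcal N_b(s)$ for $0<s\le s_b$, which proves
part 2. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{The resolvent of $\BJ_{\beta,\tau}$ near $\tau=1$}
In this subsection $\beta\ge2$, $\s_*>0$, $\Delta=[\s_*/2,2\s_*]$, and $W$
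is a real diagonal operator in $\ell^2(\N_0)$ with entries
$O((m+1)^{-1/2})$. Put $Z_\psi=\sum(W\psi)_m\mathcal L_m$. The
differential equation in (L) gives
$\int x|Z_\psi'|^2dx\le C\|\psi\|^2$. So the map $\psi\mapsto Z_\psi$ is
bounded into $H^1(\Delta)$, and compact into both $C^{1/4}(\Delta)$ and
$L^2(\R_+)$. Hence the formulas
\begin{equation}\label{Tstar}
(T_*\psi,\psi)=\mathrm{p.v.}\!\int_0^\infty\frac{|Z_\psi(x)|^2}{x-\s_*}\,dx,
\qquad(\psi,\varphi)=\sqrt\pi\,Z_\psi(\s_*)
\end{equation}
define a compact self-adjoint operator $T_*$ and a vector $\varphi$.

\begin{lem}\label{res}
Let $\tau\uparrow1$ and $\s\to\s_*$ in such a way that
$\theta=\s/\om-\beta/2$ stays at a distance at least $\delta>0$ from $\Z$.
Then, in the operator norm,
\[
W(\BJ_{\beta,\tau}-\s)^{-1}W=T_*-\cot(\pi\theta)\,(\cdot,\varphi)\varphi+o(1).
\]
\end{lem}

\begin{proof}
It suffices to compare the quadratic forms of the two sides along an
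arbitrary sequence of parameters, on unit vectors $\psi_i$ converging
weakly to some $\psi$. Then $h_i=W\psi_i\to W\psi$ in norm, and on the
right-hand side we may replace $\psi_i$ by $\psi$.

Put $y_k=(h_i,\mathsf m_k)$. By the symmetry in (M),
$y=\sum_m(h_i)_m\mathsf m_m$. Since $a_k\ge k$ and
$a_k+a_{k+1}\le2k+\beta$,
\[
\frac\tau2\sum_{k\ge1}k|y_k-y_{k-1}|^2\le\|\BJ_{\beta,\tau}^{1/2}y\|^2
=\om\sum_m(m+\beta/2)|(h_i)_m|^2\le C\om .
\]
Let $Z_i$ be the piecewise linear function with the values
$\om^{-1/2}y_k$ at $x_k=\om(k+\beta/2)$. By the last inequality and
$\|y\|\le C$, the $Z_i$ are bounded in $H^1(\Delta)$. So the functions
$\varrho_i=|Z_i|^2$ are bounded in $C^{1/2}(\Delta)$.

The matrices $\BJ_{\beta,\tau}$ converge to $\BJ_{\beta,1}$ on a common
core, hence in the strong resolvent sense. Therefore the spectral measures
$\sum_k\om\varrho_i(x_k)\delta_{x_k}$ of $h_i$ converge weakly to
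$|Z_\psi|^2dx$. By the Arzel\`a--Ascoli theorem,
$\varrho_i\to|Z_\psi|^2$ uniformly on $\Delta$. Now
\[
\bigl((\BJ_{\beta,\tau}-\s)^{-1}h_i,h_i\bigr)
=\sum_k\frac{\om\varrho_i(x_k)}{x_k-\s},\qquad x_k-\s=\om(k-\theta).
\]
Fix $\kappa\in(0,\s_*/4)$. The sum over $|x_k-\s|\ge\kappa$ tends to the
integral in \eqref{Tstar} taken over $|x-\s_*|\ge\kappa$. By the H\"older
bound, the remaining terms give
\[
\varrho_i(\s)\sum_{|k-\theta|<\kappa/\om}\frac1{k-\theta}
+O(\sqrt\kappa)+o(1).
\]
The sum here equals $-\pi\cot(\pi\theta)+o(1)$, and
$\varrho_i(\s)\to|Z_\psi(\s_*)|^2$. It remains to let $\kappa\to0$.
\end{proof}

\subsection{The Birman--Schwinger operator}
Suppose that $\l_*$ is not a threshold. Call a channel {\it open} if
$E_c<\l_*$ and {\it closed} otherwise. For $\l\le r_0$ near $\l_*$ we have
$s_c\ge s_0$ in the open channels and $s_c\le-s_0$ in the closed ones,
with some $s_0>0$. An asterisk marks values at $\l=\l_*$,
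$\tau_1=\dots=\tau_K=1$.

Make the substitution of Lemma \ref{sub} in every channel, with one
$\beta\ge2$ to be chosen. Then $\bq[f]=(Qg,g)$ in
$\CG=\bigoplus_c\ell^2(\N_0)$, where
\[
Q=\bigoplus_cH_c+\widetilde X,\qquad
H_c=\BJ_{\beta,\tau_j}-s_c/2+\diag v(z_m,\beta-1+s_c),
\]
and $\widetilde X$ comes from the matrices $X_n$. Let $W$ be the compact
operator of multiplication by $(1+|n|)^{-1/2}$ in $\CG$. By \eqref{q},
$\|X_n\|\le C_1(1+|n|)^{-2}$, and by \eqref{w},
$w(m+\beta-1/2)\le\sqrt{\beta(m+1)}$. So the $n$-th block of
$W^{-1}\widetilde XW^{-1}$ has norm at most
$C_1\sqrt\beta\,(1+|n|)^{-1/2}$. In the open channels \eqref{vb} gives
\[
-v(z_m,\beta-1+s_c)\ge\frac{\beta-1}{16(m+1)}.
\]
Fix $\beta$ so large that $(\beta-1)/16\ge C_2:=C_1\sqrt\beta+1$.

For $|\eta|\le1$ let $Q^0(\eta)$ be the orthogonal sum of the operators
\[
\BJ_{\beta,\tau_j}-s_c/2-\eta\om_j\quad(c\text{ open}),\qquad
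H_c+C_2W^2\quad(c\text{ closed}).
\]
By the choice of $\beta$, we have $Q=Q^0(0)-WYW$ with $Y\ge I$. The
operator $Y$ does not depend on the $\tau_j$. It is bounded and norm
continuous in $\l$, by \eqref{va} and the above bound on the blocks. Put
$Q(\eta)=Q^0(\eta)-WYW$. Then $\ind Q(\eta)$ is non-decreasing in $\eta$,
and $\ind Q(0)=N_-(\l;\BA)$.

In the closed channels $Q^0$ is uniformly positive definite, by the first
inequality in \eqref{closed}. As $\l\to\l_*$ and $\tau_j\to1$, this part of
$Q^0$ converges on a common core. So its inverse converges strongly, and
converges in norm after multiplication by $W$ on both sides. In the open
channels Lemma \ref{res} applies, with
\[
\theta_c=t_c(\l)+\eta-\beta/2.
\]
Let $T_*$ now denote the orthogonal sum of the limit in the closed
channels and of the operators \eqref{Tstar} in the open ones. Let
$\Phi:\C^p\to\CG$ have the corresponding vectors $\varphi$ as its columns.
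With $\Theta=\diag(\theta_c)$, put
\[
B=Y_*^{-1}-T_*,\qquad B(\theta)=B+\Phi\cot(\pi\Theta)\Phi^*.
\]
Each of these operators is a positive definite operator plus a compact one.

Let all $\theta_c$ stay at a distance at least $\delta$ from $\Z$. Then
$Q^0(\eta)$ is boundedly invertible, and by \eqref{count} its index is
$\sum\lceil\theta_c\rceil$ near the limit. Consider the form
\[
(Q^0(\eta)g,g)-2\re(Wg,\psi)+(Y^{-1}\psi,\psi),
\]
where $g$ is in the domain of $Q^0(\eta)$ and $\psi\in\CG$. Completing the
square in $\psi$ shows that its index is $\ind Q(\eta)$. Completing the
square in $g$ shows that it is
$\ind Q^0(\eta)+\ind(Y^{-1}-WQ^0(\eta)^{-1}W)$. Thus
\begin{equation}\label{BS}
\ind Q(\eta)=\sum_c\lceil\theta_c\rceil+\ind\bigl(B(\theta)+o(1)\bigr),
\end{equation}
where $o(1)$ is in norm and is uniform in such $\eta$.

\begin{lem}\label{nondeg}
If $B-i\Phi\Phi^*$ is not invertible, then $Q_*g=0$ for some non-zero
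$g\in\CG$, and $\l_*$ is exceptional.
\end{lem}

\begin{proof}
By the Fredholm alternative, $(B-i\Phi\Phi^*)\psi=0$ for some $\psi\ne0$.
Pairing with $\psi$ and taking the imaginary part gives $\Phi^*\psi=0$,
and then $B\psi=0$. So in each open channel $Z_\psi(\s_*)=0$. By Hardy's
inequality $Z_\psi/(x-\s_*)\in L^2(\R_+)$; let $g^c$ be its sequence of
coefficients in the basis $\mathcal L_m$. In the closed channels put
$g=(Q^0_*)^{-1}W\psi$. Then $g\in\CG$, $Q_*^0g=W\psi$ and
$Wg=T_*\psi=Y_*^{-1}\psi$. Hence $g\ne0$ and $Q_*g=0$.

Return from $g$ to $\zeta$ and take $u_n=u_{\g_n,\zeta_n}$. The equation
$Q_*g=0$ is then \eqref{match}. The function $u_0$ is bounded, and for
$n\ne0$
\[
\|u_n\|^2\le\g_n^{-2}(M(\g_n)\zeta_n,\zeta_n)
\le C\g_n^{-1}|\zeta_n|^2\le C'|g_n|^2.\qedhere
\]
\end{proof}

\subsection{Proof of part 1}
We use only the invertibility of $B-i\Phi\Phi^*$, given by Lemma
\ref{nondeg}. Set
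\[
G=\Phi^*(B-i\Phi\Phi^*)^{-1}\Phi,\qquad S_0=I+2iG,\qquad
S=e^{-i\pi\beta}S_0.
\]
The resolvent identity gives $G-G^*=2iGG^*$, so $S_0$ is unitary. Write
\[
B(\theta)=(B-i\Phi\Phi^*)+\Phi(\cot\pi\Theta+i)\Phi^*,\qquad
\cot\pi\Theta+i=2ie^{2\pi i\Theta}(e^{2\pi i\Theta}-I)^{-1}.
\]
It follows that
\begin{equation}\label{ker}
\dim\ker B(\theta)=\dim\ker\bigl(I+G(\cot\pi\Theta+i)\bigr)
=\dim\ker(S_0e^{2\pi i\Theta}-I).
\end{equation}

We claim that, for a suitable $\xi$ in \eqref{F},
\begin{equation}\label{FF}
\sum_c\lceil\theta_c\rceil+\ind B(\theta)=F(\theta+\tfrac\beta2\one),
\qquad\theta\in(\R\setminus\Z)^p.
\end{equation}
The phases $\phi_k$ on the right are those of $S_0e^{2\pi i\Theta}$. Both
sides increase by $1$ when one $\theta_c$ does. So it suffices to show
that their difference is constant on $(0,1)^p$.

Both sides are locally constant where \eqref{ker} vanishes. Along a
segment in the direction $\one$, all the $\phi_k$ move with unit speed
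modulo $1$. Hence \eqref{ker} is non-zero only at isolated points of the
segment. At such a point the right-hand side of \eqref{FF} is left
continuous and jumps by the number \eqref{ker}. The same is true of the
left-hand side, because $B(\theta)$ is continuous and non-increasing along
the segment. So the difference is constant on these segments. A small
translation along $\one$ takes any point to one where \eqref{ker}
vanishes. Therefore the difference is locally constant on the whole cube,
and \eqref{FF} follows. Since $e^{2\pi iF}=e^{2\pi i\xi}/\det S$ is
constant, $F$ is integer-valued everywhere.

Note that $F$ is non-decreasing in the direction $\one$. Let
$0<\vare<1$ and $\delta=\vare/(5p)$. The set of $\theta$ for which all
$2p$ numbers $\theta_c,\phi_k$ are at a distance at least $\delta$ from
$\Z$ is compact modulo $\Z^p$. By \eqref{ker}, $\|B(\theta)^{-1}\|$ is
bounded on it. The point $\theta=t(\l)+(\eta-\beta/2)\one$ lies in this set
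for some $\eta\in(0,\vare)$, because the excluded $\eta$ have measure at
most $4p\delta<\vare$. Close enough to the limit, the term $o(1)$ in
\eqref{BS} does not change the index, and so
\[
N_-(\l;\BA)\le\ind Q(\eta)=F(t(\l)+\eta\one)\le F(t(\l)+\vare\one).
\]
A choice of $\eta\in(-\vare,0)$ gives the lower bound. The two bounds
coincide when all $\phi_k(t(\l))\in(\vare,1-\vare)$.

\subsection{Proof of part 2}
Let $U$ and $\widetilde U$ be solutions as in the definition of an
exceptional number, for distinct $\l,\widetilde\l<r_0$. Their components
with $n=0$ decay exponentially on the half-lines, so both lie in $L^2$. Put
$\epsilon_L=\sum_{|n|=L}(\|u_n\|^2+\|\widetilde u_n\|^2)$. Scaling on an
edge at $o_j$ gives $|u_n(o_j)|^2\le C\sqrt{1+|n|}\,\|u_n\|^2$, and
similarly for $\widetilde u_n$.

Sum Green's formula over $|n|\le L$. By \eqref{match}, all the vertex
terms cancel except those joining $|n|=L$ to $|n|=L+1$. Hence
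\[
|\l-\widetilde\l|\,\Bigl|\sum_{|n|\le L}(u_n,\widetilde u_n)\Bigr|
\le C(L+1)(\epsilon_L+\epsilon_{L+1}).
\]
Since $\sum\epsilon_L<\infty$, the right-hand side tends to zero along a
subsequence. So $U\perp\widetilde U$, and the claim follows from the
separability of $L^2$.

\subsection{Proof of part 3}
Fix $\rho_0>0$. By \eqref{q}, the same $C_1$ and $\beta$ serve for all
$\rho>\rho_0$. Then $T_*$ and $\Phi$ do not depend on $\rho$, and $Y_*$
depends on it only through the $X_n$.

This dependence is real-analytic in norm. Indeed, let $\rho$ lie in a
small complex disc about a given point. For large $|n|$ the energy matrix
given by \eqref{edge} is $\g_n(\diag(\deg o)+O(e^{-\kappa\g_n}))$, with
some $\kappa>0$. So these $X_n$ are holomorphic and
$O(\g_ne^{-\kappa\g_n})$ in the disc. The finitely many other $X_n$ are
holomorphic in a smaller disc.

As $\rho\to\infty$, $Y_*$ converges in norm to the operator obtained by
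putting all $X_n=0$. By the analytic Fredholm theorem, it is enough to
prove that $B-i\Phi\Phi^*$ is invertible in this limit. If it is not, the
first part of the proof of Lemma \ref{nondeg} gives $H_cg=0$ in some
channel, with $\tau_j=1$ and $0\ne g\in\ell^2$. By \eqref{closed} the
channel is open, and we may take $g$ real. We exclude this by a
monotonicity argument of Sonin's type; compare the absence of eigenvalues
at the critical coupling in \cite{NS}.

Put $y_m=w(m+1/2)^{1/2}f_m$, so that $\sum y_m^2/(m+1)<\infty$. For
$m\ge1$ the equation becomes
\[
y_{m+1}-2y_m+y_{m-1}=-k_my_m,\qquad k_m=2-\frac{2\sqrt{z_m}}{w(m+1/2)}.
\]
By \eqref{w}, $k_m=s_c/m+\mathrm{const}/m^2+O(m^{-3})$. So $k_m$ is
eventually positive and decreasing, $\sum k_m=\infty$ and
$\sum k_my_m^2<\infty$. Summation by parts gives
\[
\sum_{m=1}^L(y_m-y_{m-1})^2=y_L(y_L-y_{L-1})
+\sum_{m=1}^{L-1}k_my_m^2+\mathrm{const}.
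\]
We have $|y_L|\le|y_{L-1}|$ for infinitely many $L$, and for these the
first term on the right is non-positive. Hence
$\sum(y_m-y_{m-1})^2<\infty$. Therefore $\sum k_mP_m<\infty$, where for
large $m$
\[
P_m:=\frac{(y_m-y_{m-1})^2}{k_m}+y_my_{m-1}
=\frac{(y_{m+1}-y_m)^2}{k_m}+y_{m+1}y_m\le P_{m+1}.
\]
But $P_m>0$ as soon as $0<k_m<4$. This contradicts $\sum k_m=\infty$ and
completes the proof of Theorem \ref{T3}. \qed

\end{document}
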